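\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,textwidth=16cm,textheight=24cm,centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\newcommand{\aseq}{\mathbf a}
\newcommand{\Ea}{E_{\aseq}}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{\Large\bfseries A direct winning strategy for nonautonomous\\
Liverani--Saussol--Vaienti maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
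Liverani--Saussol--Vaienti (LSV) maps are interval maps with two full
branches and a neutral fixed point. Ji recently showed that, for
compositions of LSV maps with parameters in a compact subset of
$(0,\infty)$, the points whose orbit closure misses a given countable
set form an absolute winning set. We give a short, self-contained proof,
in which Alice plays the absolute game by repeatedly deleting a
neighbourhood of a median of finitely many preimages of the target.
No induced map, interval tree or potential game is needed, and the
parameters may accumulate at $0$.

\medskip\noindent
{\it Keywords}: LSV maps, nonautonomous dynamics, absolute game,
nondense orbits.

\noindent
{\it 2020 Mathematics Subject Classification}: 37E05, 91A44.
\end{abstract}

\section{Introduction}

The LSV map \cite{LSV} with parameter $a>0$ is
\[
T_a(x)=
\begin{cases}
x\bigl(1+(2x)^a\bigr),&0\le x<1/2,\\
2x-1,&1/2\le x\le1.
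\end{cases}
\]
Its derivative tends to $1$ at the fixed point $0$, so it is not
uniformly expanding. We let the parameter vary with time. Given a
sequence $\aseq=(a_n)_{n\ge0}$ of positive numbers, write
\[
f_0=\mathrm{id},\qquad
f_n=T_{a_{n-1}}\circ\cdots\circ T_{a_0}\quad(n\ge1).
\]
The exceptional sets of a point $p\in[0,1]$ and of a set
$P\subset[0,1]$ are
\[
\Ea(p)=\Bigl\{x\in[0,1]:\inf_{n\ge0}|f_n(x)-p|>0\Bigr\},
\qquad
\Ea(P)=\bigcap_{p\in P}\Ea(p),
\]
with $\Ea(\varnothing)=[0,1]$. Our purpose is to give an elementary
proof of the following result.

\begin{theoalph}\label{thm:main}
Suppose that $0<a_n\le a_+<\infty$ for all $n\ge0$. If $P\subset[0,1]$
is countable, then $\Ea(P)$ is absolute winning on $[0,1]$.
\end{theoalph}

This is Ji's theorem \cite[Theorem~A]{Ji}, without the hypothesis
$\inf_n a_n>0$ made there. The proof also allows the target to move
with time; see Remark~\ref{rem:moving}.

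The absolute game is McMullen's variant \cite{McM} of Schmidt's game
\cite{Schmidt}. Winning properties of nondense orbits under uniformly
expanding maps were established in \cite{Tseng,Wu,HLY,HLWY}, among
other works. For a single intermittent map, Duvall proved strong winning
\cite{Duv20,DuvJun} and then absolute winning \cite{DuvJul} by passing
to the first return map. For nonautonomous LSV maps, Ji \cite{Ji}
arranges the successive return branches in an interval tree and controls
them with a distortion estimate of Bose, Quas and Tanzi \cite{BQT}.
He then plays the potential game, relying on its equivalence with the
absolute game \cite{FSU}. His proof treats the neutral point first, and
reaches any other target through a countable family of auxiliary winning
sets, indexed by the time elapsed since the last return.

We take the targets in the opposite order. For a target $p\in(0,1)$,
only those times matter at which the image of Bob's interval lies in a
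fixed compact neighbourhood $W\subset(0,1)$ of $p$. From one such time
to the next, the image grows by a definite factor, however long it stays
near $0$ in between. As a result, only $O(m)$ preimages of $p$ need
attention during $m$ turns of the game, whereas Alice can escape from
$2^m-1$ points in $m$ turns. The targets $0$ and $1$ then come for free,
because an orbit in $(0,1)$ that keeps away from $1/2$ keeps away from
both.

The ingredients have precedents. Playing in blocks, and discarding a
fixed proportion of the dangerous points at each turn, is the method of
\cite[Lemma~3.2]{BBFKW} and \cite{BFK} for lacunary sequences; see
\cite{BFS} for the absolute game. Huang, Li, Wang and Yuan \cite{HLWY}
applied that method to uniformly expanding piecewise smooth maps,
including nonautonomous ones and moving targets. For counts of inverse
branches by scale under uniform expansion, see also \cite{Wu,JiRat}.
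Our distortion inequality is a single-branch form of the cone invariance
in \cite{LSV} and \cite[Lemma~1.1]{AHNTV}, and is close to
\cite[Proposition~3.2]{BQT}. The link between the targets $0$ and $1/2$
appears in the proof of \cite[Proposition~4.1]{Ji}. What we add is the
observation that, once only visits to $W$ are counted, the block method
applies directly to the maps $f_n$. Everything that we use is proved
below.

Section~\ref{sec:games} concerns the game, and Section~\ref{sec:lsv}
contains two estimates for the maps $f_n$. Section~\ref{sec:proof}
combines them to prove Theorem~\ref{thm:main}.

\section{Absolute winning and finite sets}\label{sec:games}

\subsection{The game}

We use the same rules as \cite{Ji}. The length of an interval $B$ is
denoted by $|B|$.

\begin{defi}[Absolute game]
Let $S\subset[0,1]$ and $0<\beta<1/3$. Bob opens the $\beta$-absolute
game with a nondegenerate closed interval $B_1\subset[0,1]$. At turn
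$i\ge1$, Alice deletes a closed interval $A_i\subset\mathbb R$ and Bob
answers with a closed interval $B_{i+1}$, subject to
\[
0<|A_i|\le\beta|B_i|,\qquad
B_{i+1}\subset B_i\setminus A_i,\qquad
|B_{i+1}|\ge\beta|B_i|.
\]
Alice wins unless the intervals $B_i$ shrink to a point outside $S$.
We say that $S$ is {\it absolute winning} on $[0,1]$ if she has a
winning strategy for each $\beta\in(0,1/3)$.
\end{defi}

\begin{prop}[\cite{McM}]\label{prop:intersection}
Supersets and countable intersections of absolute winning sets are
absolute winning.
\end{prop}

\begin{proof}
The claim about supersets is clear. Given absolute winning sets
$S_1,S_2,\ldots$, Alice devotes the turns $i\equiv2^{j-1}\pmod{2^j}$ to
$S_j$. At these turns she follows a winning strategy for $S_j$ in the
$\beta^{2^j}$-absolute game. Bob's intervals at these turns obey the
rules of that game, and her deletions are legal in the $\beta$-absolute
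game.
\end{proof}

\subsection{Escaping a finite set}

\begin{lemm}\label{lem:median}
Let $m\ge1$, and let $Z\subset[0,1]$ have fewer than $2^m$ points. Once
Bob has chosen $B_i$, Alice can play the next $m$ turns so that
\[
\dist(z,B_{i+m})\ge\tfrac12\beta^m|B_i|\qquad\text{for all }z\in Z.
\]
\end{lemm}

\begin{proof}
Put $r=\frac12\beta^m|B_i|$. An interval of length $2r$ is a legal
deletion at each of these $m$ turns. Call a point of $Z$ {\it near} if
its distance from Bob's current interval is less than $r$. As his
intervals are nested, a point that is not near never becomes near.

If there are no near points, Alice makes any legal move. Otherwise she
deletes $[z-r,z+r]$, where $z$ is a median of the near points: at least
half of them are $\le z$, and at least half are $\ge z$. If Bob answers
to the right of the deleted interval, no point $\le z$ remains near.
If he answers to the left, no point $\ge z$ remains near. So at most
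half of the near points survive each turn, and none survives $m$ turns.
\end{proof}

\section{The sequential pull-backs}\label{sec:lsv}

From now on, $\aseq$ is as in Theorem~\ref{thm:main}. Given
$0<\eta<1/2$, put
\begin{equation}\label{eq:constants}
W=[\eta,1-\eta],\qquad
s=1+a_+,\qquad
D=\eta^{-s},\qquad
\lambda=1+(2\eta)^{a_+}.
\end{equation}
The derivative $T_a'(x)$ equals $1+(1+a)(2x)^a$ on $(0,1/2)$ and $2$ on
$(1/2,1)$. Thus $T_a'\ge1$, and $T_a'\ge\lambda$ on $W\setminus\{1/2\}$
when $a\le a_+$.

Each $T_a$ maps both $(0,1/2)$ and $(1/2,1)$ onto $(0,1)$ by increasing
diffeomorphisms, and maps $\{0,1/2,1\}$ into $\{0,1\}$. Hence
$f_n^{-1}(W)$ consists of $2^n$ disjoint compact intervals, which we
call the {\it pull-backs of order $n$}. If $J$ is one of them, then
$f_n\colon J\to W$ is an increasing diffeomorphism with $f_n'\ge1$, and
each $f_k(J)$ with $k<n$ lies in $(0,1/2)$ or in $(1/2,1)$. An interval
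$B$ with $f_n(B)\subset W$ lies in exactly one pull-back of order $n$.

\subsection{Distortion}

\begin{lemm}\label{lem:distortion}
If $J$ is a pull-back of order $n$, then
$\max_J f_n'\le D\min_J f_n'$. Consequently, for nondegenerate intervals
$U,V\subset J$,
\begin{equation}\label{eq:ratio}
|f_n(U)|\ge\frac{|U|}{D|V|}\,|f_n(V)|.
\end{equation}
\end{lemm}

\begin{proof}
Let $0<a\le a_+$, and let $x\le y$ both lie in $(0,1/2)$ or both lie in
$(1/2,1)$. We claim that
\begin{equation}\label{eq:onestep}
1\le\frac{T_a'(y)}{T_a'(x)}
\le\left(\frac{T_a(y)/y}{T_a(x)/x}\right)^{s}.
\end{equation}
On $(1/2,1)$ this holds because $T_a'$ is constant and $T_a(x)/x=2-1/x$
is increasing. On $(0,1/2)$, put $u=(2x)^a$ and $v=(2y)^a$. Then
$u\le v$, and Bernoulli's inequality gives
\[
1\le\frac{T_a'(y)}{T_a'(x)}
=1+\frac{(1+a)(v-u)}{1+(1+a)u}
\le1+s\,\frac{v-u}{1+u}
\le\left(\frac{1+v}{1+u}\right)^{s},
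\]
which is \eqref{eq:onestep}.

Now take $x\le y$ in $J$. Apply \eqref{eq:onestep} with $a=a_k$ to the
points $f_k(x)\le f_k(y)$, and multiply over $0\le k<n$. The right side
telescopes, so
\[
1\le\frac{f_n'(y)}{f_n'(x)}
\le\left(\frac{f_n(y)}{f_n(x)}\cdot\frac xy\right)^{s}
\le\eta^{-s}=D.
\]
The mean value theorem then yields \eqref{eq:ratio}.
\end{proof}

\subsection{Counting visits}

For a closed interval $B\subset[0,1]$ and $0<\eps<1$, let
\[
\cN(B,\eps)=\{n\ge0:f_n(B)\subset W\text{ and }|f_n(B)|\ge\eps\}.
\]

\begin{lemm}\label{lem:count}
The set $\cN(B,\eps)$ has at most $1+\log_\lambda(1/\eps)$ elements.
\end{lemm}

\begin{proof}
Let $k<n$ both belong to $\cN(B,\eps)$. Then $B$ lies in a pull-back of
order $n$, and $f_k(B)\subset W\setminus\{1/2\}$. By the chain rule,
$f_n'\ge\lambda f_k'$ on $B$, and so $|f_n(B)|\ge\lambda|f_k(B)|$.
The bound follows because all these lengths lie in $[\eps,1]$.
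\end{proof}

\section{Proof of Theorem A}\label{sec:proof}

\subsection{Interior targets}

\begin{prop}\label{prop:interior}
If $0<p<1$, then $\Ea(p)$ is absolute winning.
\end{prop}

\begin{proof}
Choose $\eta>0$ with $p\in[3\eta,1-3\eta]$, and let $W,D,\lambda$ be as
in \eqref{eq:constants}. Given $\beta\in(0,1/3)$ and Bob's first
interval $B_1$, choose $m\ge1$ so large that $\eps=\beta^m\eta/D$
satisfies
\[
\eps\le|B_1|
\qquad\text{and}\qquad
1+\log_\lambda(1/\eps)<2^m.
\]
This is possible because $\log_\lambda(1/\eps)$ grows linearly in $m$.
Alice plays in blocks of $m$ turns. For $k\ge0$, let $C_k=B_{km+1}$ be
Bob's interval at the start of block $k$, so that
$|C_{k+1}|\ge\beta^m|C_k|$.

\smallskip\noindent{\it The strategy.}
For each $n\in\cN(C_k,\eps)$, the pull-back of order $n$ containing
$C_k$ has exactly one point $z$ with $f_n(z)=p$. Let $Z_k$ be the set of
these points. By Lemma~\ref{lem:count}, it has fewer than $2^m$
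elements. During block $k$, Alice uses Lemma~\ref{lem:median} to ensure
that
\begin{equation}\label{eq:escape}
\dist(z,C_{k+1})\ge\tfrac12\beta^m|C_k|\qquad\text{for all }z\in Z_k.
\end{equation}

\smallskip\noindent{\it The outcome.}
Suppose that Bob's intervals shrink to a point $x$, and consider any
$n\ge0$ with $|f_n(x)-p|<\eta$. Then $f_n(x)\in[2\eta,1-2\eta]$, so $x$
is an interior point of a pull-back $J$ of order $n$. Let $k$ be the
least index with $C_k\subset J$.

We claim that $n\in\cN(C_k,\eps)$. Certainly $f_n(C_k)\subset W$.
If $k=0$, then $|f_n(C_0)|\ge|C_0|\ge\eps$. If $k\ge1$, then
$C_{k-1}\not\subset J$, so the interval $V=C_{k-1}\cap J$ contains both
$x$ and an endpoint of $J$. Hence $|f_n(V)|\ge\eta$. Since
$|C_k|\ge\beta^m|V|$, inequality \eqref{eq:ratio} gives
$|f_n(C_k)|\ge\beta^m\eta/D=\eps$, as claimed.

The point $z\in J$ with $f_n(z)=p$ therefore belongs to $Z_k$, and
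$|x-z|\ge\frac12\beta^m|C_k|$ by \eqref{eq:escape}. Applying
\eqref{eq:ratio} to the interval between $x$ and $z$ and to $C_k$, we
obtain
\[
|f_n(x)-p|\ge\frac{|x-z|}{D|C_k|}\,|f_n(C_k)|\ge\frac{\beta^m\eps}{2D}.
\]
Thus $|f_n(x)-p|\ge\min\{\eta,\beta^m\eps/(2D)\}$ for every $n\ge0$,
and $x\in\Ea(p)$.
\end{proof}

\subsection{The fixed points}

\begin{lemm}\label{lem:ends}
We have $\Ea(1/2)\cap(0,1)\subset\Ea(0)\cap\Ea(1)$.
\end{lemm}

\begin{proof}
Let $x\in\Ea(1/2)\cap(0,1)$ and $x_n=f_n(x)$. Choose $\delta>0$ such
that $x\in[2\delta,1-2\delta]$ and $|x_n-1/2|\ge\delta$ for all $n$.
If $x_n<1/2$, then $x_n\le x_{n+1}\le2x_n\le1-2\delta$.
If $x_n>1/2$, then $2\delta\le2x_n-1=x_{n+1}\le x_n$.
By induction, the whole orbit stays in $[2\delta,1-2\delta]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
The set $(0,1)$ is absolute winning, since Alice can delete intervals
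around $0$ and $1$ at her first two turns. By
Propositions~\ref{prop:intersection} and~\ref{prop:interior} and
Lemma~\ref{lem:ends}, the set $\Ea(p)$ is therefore absolute winning
for every $p\in[0,1]$. By Proposition~\ref{prop:intersection}, so is the
countable intersection $\Ea(P)$.
\end{proof}

\begin{rema}[Moving targets]\label{rem:moving}
For any sequence $(p_n)_{n\ge0}$ in $[0,1]$, the set of $x$ with
$\inf_n|f_n(x)-p_n|>0$ is absolute winning. Indeed, for $j\ge2$ let
$p_{n,j}$ be the point of $[1/j,1-1/j]$ closest to $p_n$. The proof of
Proposition~\ref{prop:interior}, with $\eta=1/(3j)$ and with $p_{n,j}$
in place of $p$ at time $n$, shows that
$S_j=\{x:\inf_n|f_n(x)-p_{n,j}|>0\}$ is absolute winning. Hence so is
$\Ea(\{0,1\})\cap\bigcap_{j\ge2}S_j$. If $x$ belongs to this set, its
orbit lies in $[1/j,1-1/j]$ for some $j$, and then
\[
\inf_n|f_n(x)-p_n|\ge\inf_n|f_n(x)-p_{n,j}|>0.
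\]
\end{rema}

\subsection*{AI Declaration}
The proofs and the text of this paper were produced by an AI system.

\begin{thebibliography}{99}
\small

\bibitem{AHNTV}
R. Aimino, H. Hu, M. Nicol, A. T\"or\"ok and S. Vaienti,
Polynomial loss of memory for maps of the interval with a neutral fixed
point, {\it Discrete Contin. Dyn. Syst.} {\bf 35} (2015), 793--806.

\bibitem{BQT}
C. Bose, A. Quas and M. Tanzi,
Random composition of L-S-V maps sampled over large parameter ranges,
{\it Nonlinearity} {\bf 34} (2021); arXiv:2007.05208.

\bibitem{BBFKW}
R. Broderick, Y. Bugeaud, L. Fishman, D. Kleinbock and B. Weiss,
Schmidt's game, fractals, and numbers normal to no base,
{\it Math. Res. Lett.} {\bf 17} (2010), 307--321.

\bibitem{BFK}
R. Broderick, L. Fishman and D. Kleinbock,
Schmidt's game, fractals, and orbits of toral endomorphisms,
{\it Ergodic Theory Dynam. Systems} {\bf 31} (2011), 1095--1107.

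\bibitem{BFS}
R. Broderick, L. Fishman and D. Simmons,
Badly approximable systems of affine forms and incompressibility on
fractals, {\it J. Number Theory} {\bf 133} (2013); arXiv:1208.2091.

\bibitem{Duv20}
J. Duvall, Schmidt's game and nonuniformly expanding interval maps,
{\it Nonlinearity} {\bf 33} (2020); arXiv:1911.12004.

\bibitem{DuvJun}
J. Duvall, Strong-winning target avoidance for Manneville--Pomeau maps,
preprint, 2026, arXiv:2606.17224.

\bibitem{DuvJul}
J. Duvall, Absolute winning exceptional sets for intermittent interval
maps, preprint, 2026, arXiv:2607.07947.

\bibitem{FSU}
L. Fishman, D. Simmons and M. Urba\'nski,
Diophantine approximation and the geometry of limit sets in Gromov
hyperbolic metric spaces, {\it Mem. Amer. Math. Soc.} {\bf 254} (2018).

\bibitem{HLY}
Hu, Li and Yu, Schmidt's game and nondense orbits of a class of interval
maps, {\it Dyn. Syst.} (2025).

\bibitem{HLWY}
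J. Huang, B. Li, B. Wang and N. Yuan,
A winning approach to the intersections of twisted non-recurrent sets
with fractals, preprint, 2025, arXiv:2512.07686.

\bibitem{JiRat}
H. Ji, Absolute winning properties of exceptional sets for rational
maps, preprint, 2026, arXiv:2610.27796.

\bibitem{Ji}
H. Ji, Schmidt games for nonautonomous Liverani--Saussol--Vaienti maps,
preprint, 2026, arXiv:2611.11758.

\bibitem{LSV}
C. Liverani, B. Saussol and S. Vaienti,
A probabilistic approach to intermittency,
{\it Ergodic Theory Dynam. Systems} {\bf 19} (1999), 671--685.

\bibitem{McM}
C. T. McMullen, Winning sets, quasiconformal maps and Diophantine
approximation, {\it Geom. Funct. Anal.} {\bf 20} (2010), 726--740.

\bibitem{Schmidt}
W. M. Schmidt, On badly approximable numbers and certain games,
{\it Trans. Amer. Math. Soc.} {\bf 123} (1966), 178--199.

\bibitem{Tseng}
J. Tseng, Schmidt games and Markov partitions,
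{\it Nonlinearity} {\bf 22} (2009), 525--543.

\bibitem{Wu}
W. Wu, On non-dense orbits of certain non-algebraic dynamical systems,
arXiv:1507.08149.

\end{thebibliography}

\end{document}
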